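\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\V{\mathbb{V}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\calR}{\mathscr{R}}
\newcommand{\calM}{\mathscr{M}}
\newcommand{\calD}{\mathscr{D}}
\newcommand{\hR}{\widehat{\mathscr{R}}}
\newcommand{\hM}{\widehat{\mathscr{M}}}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{Convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

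\title{On the difference between the moduli spaces of positive Ricci and positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a closed simply connected manifold which admits a metric of positive Ricci curvature. We show that the inclusion of the moduli space of such metrics into the moduli space of positive scalar curvature metrics need not be a weak homotopy equivalence. For each $n\ge 6$ and infinitely many $b$, we construct a $3$-sphere in the moduli space of positive scalar curvature metrics on $\#^b(S^2\times S^{n-2})$ which cannot be deformed into the metrics of non-negative Ricci curvature, even through metrics of arbitrary curvature. The metrics in this sphere have $3$-positive Ricci curvature.
\end{abstract}

\section{Introduction}\label{intro}

We first describe the problem and our answer informally. Precise statements follow.

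Positive Ricci curvature is a much stronger condition than positive scalar curvature, and the fundamental group tells the two apart. On closed simply connected manifolds, however, no topological difference between them has been found, as far as we know. In particular we know of no such manifold which satisfies the weaker condition and not the stronger one.

When a manifold $M$ satisfies both, one can compare the two moduli spaces of metrics. Wraith \cite{Wr} asks whether every component of positive scalar curvature metrics contains a Ricci positive metric. This is the lowest-degree part of the question whether the inclusion
\begin{equation}\label{inclusion}
\calM^{\Ric>0}(M)\hookrightarrow\calM^{\scal>0}(M)
\end{equation}
is a weak homotopy equivalence. Earlier work has uncovered only similarities between the two conditions. The classes found in \cite{BHSW} in the observer moduli space of positive scalar curvature metrics on spheres were lifted to positive Ricci curvature in \cite{BWW}, and to still stronger conditions in \cite{RW}. Index-theoretic classes in spaces of positive scalar curvature metrics were shown in \cite{BEW} to occur for positive Ricci curvature as well. Our result goes in the opposite direction.

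\medskip
\noindent{\bf Main Theorem (simplified form):} {\it In every dimension $n\ge 6$ there are infinitely many closed simply connected manifolds $M$ of positive Ricci curvature for which \eqref{inclusion} is not a weak homotopy equivalence.}
\medskip

Our starting point is a construction of Botvinnik and Wraith \cite{BW}. They remove a small disc from each fibre of a trivial bundle, and insert a Hatcher disc bundle carrying a fibrewise positively curved metric which is standard at the boundary. The insertion is local, so the ambient manifold can be arbitrary. The resulting class is then detected in a classifying space which does not see curvature. We use the same two steps. The piece we insert is simpler than a Hatcher bundle, but we insert it along a whole orbit of a finite group.

\medskip

We now fix notation. For a closed manifold $M$, let $\calR(M)$ be the space of Riemannian metrics with the smooth topology. The \emph{moduli space} $\calM(M)$ is its quotient by the full diffeomorphism group $\Diff(M)$. A superscript indicates the subspace defined by a curvature condition.

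\begin{definition}
Let $1\le k\le n$. A Riemannian $n$-manifold has \emph{$k$-positive Ricci curvature}, written $Sc_k>0$, if at each point the $k$ smallest eigenvalues of the Ricci tensor have positive sum.
\end{definition}

These conditions become weaker as $k$ grows. The first is positive Ricci curvature and the last is positive scalar curvature.

\begin{Convention}
Unless other coefficients are shown, $H^*$ denotes sheaf cohomology with coefficients in $\F_2$. It is homotopy invariant, has Mayer--Vietoris sequences for open covers, and agrees with singular cohomology on finite complexes. For a closed subset $Z\subset X$ we write $H^*_Z(X)=H^*(X,X\setminus Z)$.
\end{Convention}

The manifolds $\#^b(S^2\times S^{n-2})$ admit positive Ricci curvature by a theorem of Sha and Yang \cite{SY}. The full form of our result is as follows.

\begin{maintheorem}
For each $n\ge 6$ there is an infinite arithmetic progression of integers $b$ for which the manifold $M=\#^b(S^2\times S^{n-2})$ has the following property. There are a class $z\in H^3(\calM(M))$ and a continuous map
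\[
f:S^3\longrightarrow\calM^{Sc_3>0}(M)
\]
such that $z$ restricts to zero on $\calM^{\Ric\ge0}(M)$, while $f^*z\neq0$.
\end{maintheorem}

Thus $f$ is not homotopic in $\calM(M)$ to a map into $\calM^{\Ric\ge 0}(M)$. It follows that $\calM^{\Ric>0}(M)\hookrightarrow\calM^{Sc_k>0}(M)$ is not a weak homotopy equivalence for any $3\le k\le n$. The case $k=n$ is the simplified form above.

\begin{remark}
More precisely, \eqref{inclusion} fails to be surjective either on $\pi_0$, or on $\pi_3$ at some base point. We do not determine whether the component containing $f$ contains a Ricci positive metric, so we do not answer the question of \cite{Wr} about components.
\end{remark}

\begin{remark}
The class $z$ is supported on metrics with many isometries, so it is essential that we divide by the full diffeomorphism group. The argument does not decide the analogous questions for spaces of metrics or for observer moduli spaces.
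\end{remark}

\begin{remark}
Higher homotopy in full moduli spaces was previously found in \cite{BHSW} for positive scalar curvature on certain manifolds without circle actions, and in \cite{TW} for non-negative Ricci curvature on products with tori. Those classes are rational, and finite isometry groups do not affect them. Here a finite isometry group is the source of the class. The stratification of $\calM(M)$ by isometry groups goes back to Ebin \cite{Eb} and Bourguignon \cite{Bo}.
\end{remark}

The proof rests on the following contrast. By surgery, one can build metrics of positive scalar curvature which are invariant under a prescribed finite group. By a theorem of Kapovitch and Wilking \cite{KW}, a group $\Z_2^\kappa$ cannot act freely and isometrically on a closed $n$-manifold with $\Ric\ge0$ once $\kappa$ is large. We take a $2$-group $G$ which contains such a subgroup but needs only two generators. The latter property lets us attach a class of degree three to the locus of $G$-invariant metrics. Ricci non-negative metrics avoid this locus, and our sphere meets it exactly once.

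In Section \ref{model} we set up a model for the moduli space in which stabilizers are easy to control. Section \ref{class} constructs the cohomology class for any action which is rigid in a suitable sense. Section \ref{action} describes the group and its action. In Section \ref{sphere} we build the sphere of metrics and prove the Main Theorem.

%%%%%%%%%%

\section{A model for the moduli space}\label{model}

Let $M$ be closed and connected, and let $\calD=\Diff(M)$ act on metrics and functions by push-forward. A family of metrics may have more isometries than it was designed to have. We remove these by attaching a function to each metric. Set
\[
\hR=\calR(M)\times C^0(M,\ell^2),\qquad \hM=\hR/\calD .
\]
The stabilizer $\calD_y$ of $y=(g,\phi)$ is the compact Lie group of isometries of $g$ which preserve $\phi$. Scaling $\phi$ to zero shows that
\[
j:\calM(M)\to\hM,\qquad j[g]=[g,0],
\]
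is a homotopy equivalence. The action of $\calD$ on $\calR(M)$ is proper \cite{Eb}, hence so is the action on $\hR$. In particular the quotient of $\hR$ by any closed subgroup is Hausdorff.

\begin{lemma}\label{slice}
Every $y\in\hR$ has a neighbourhood such that, for each $y'$ in it, some $d$ in the identity component of $\calD$ satisfies $\calD_{dy'}\subset\calD_y$.
\end{lemma}

\begin{proof}
Write $y=(g,\phi)$, and let $I$ be the isometry group of $g$. By Ebin's slice theorem \cite{Eb}, we can move $y'$ by a diffeomorphism close to the identity so that the isometry group of its metric lies in $I$. Then $\calD_{y'}\subset I_{\phi'}$ for a function $\phi'$ close to $\phi$. As $I$ is compact, $I_{\phi'}$ lies in a small neighbourhood of $I_\phi=\calD_y$. By the Montgomery--Zippin theorem \cite{MZ}, it is conjugate into $I_\phi$ by an element of $I$ close to the identity.
\end{proof}

Now let $G$ be a finite group, and let $E\to K$ be a smooth $G$-equivariant bundle with fibre $M$ over a closed manifold. Suppose that each stabilizer $G_p$, $p\in K$, acts effectively on the fibre $E_p$. A $G$-invariant fibrewise metric $(g_p)$ defines a continuous map $f:K/G\to\calM(M)$.

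\begin{lemma}\label{separate}
There is a $G$-invariant continuous function $\phi:E\to\ell^2$ such that, for each $p\in K$, the group of diffeomorphisms of $E_p$ preserving $g_p$ and $\phi|_{E_p}$ is exactly $G_p$. The resulting map $\hat f:K/G\to\hM$ is homotopic to $j\circ f$.
\end{lemma}

\begin{proof}
Let $\phi$ be induced by an embedding of the compact metrizable space $E/G$ into $\ell^2$. An isometry $u$ of $E_p$ which preserves $\phi$ maps each point into its own $G_p$-orbit. The closed sets $\{u=a\}$, $a\in G_p$, therefore cover $E_p$, and one of them has interior. Isometries of a connected manifold which agree on an open set are equal, so $u\in G_p$. Scaling $\phi$ gives the homotopy.
\end{proof}

We will also need the transfer for orbit spaces; see \cite[II.19]{Br}. Let a finite group $\Gamma$ act on a Hausdorff space $X$, let $\Gamma_0$ be a subgroup, and let $\rho:X/\Gamma_0\to X/\Gamma$ be the projection. This map is closed and has finite fibres, so its higher direct images vanish. A locally constant function $u$ on the preimage of an open set gives a locally constant function
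\[
\Gamma y\longmapsto\sum_{\Gamma_0\gamma\in\Gamma_0\backslash\Gamma}u(\Gamma_0\gamma y)
\]
on that open set. This defines a sheaf map $\rho_*\F_2\to\F_2$. For closed $Z\subset X/\Gamma$ we obtain a homomorphism
\begin{equation}\label{transfer}
\tr:H^*_{\rho^{-1}Z}(X/\Gamma_0)\longrightarrow H^*_Z(X/\Gamma),
\end{equation}
which commutes with pull-back along $\Gamma$-maps.

%%%%%%%%%%

\section{A class supported on symmetric metrics}\label{class}

Let $G$ be a finite $2$-group which is generated by two elements and is not cyclic. Its Frattini quotient is $P\cong\Z_2^2$. By the Burnside basis theorem, no proper subgroup of $G$ maps onto $P$. Denote the non-trivial characters $G\to\{\pm1\}$ by $\chi_1,\chi_2$ and $\chi_3=\chi_1\chi_2$.

If $G$ acts on $M$, then $H_2(M;\F_3)$ is a semisimple $G$-module. Let $Q_i$ be its $\chi_i$-isotypic summand, and let $m_i=\dim Q_i$.

\begin{definition}\label{rigid}
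A subgroup $G\subset\calD$ as above is \emph{rigid} if
\begin{itemize}
\item[(R1)] no finite $2$-subgroup of $\calD$ properly contains $G$;
\item[(R2)] $m_1,m_2,m_3$ are pairwise distinct, and $m_1,m_2$ are odd.
\end{itemize}
\end{definition}

\begin{lemma}\label{sylow}
If $G$ satisfies \emph{(R1)} and fixes $y\in\hR$, then $\calD_y$ is finite and $G$ is a Sylow $2$-subgroup of it.
\end{lemma}

\begin{proof}
The maximal tori of $\calD_y$ form a closed manifold of Euler characteristic one. The $2$-group $G$ has a fixed point on this manifold, so it normalizes a maximal torus $T$. For each $i$, the group $G$ and the $2^i$-torsion of $T$ generate a finite $2$-group, which equals $G$ by (R1). Hence $T$ is trivial and $\calD_y$ is finite. A Sylow $2$-subgroup containing $G$ equals $G$, again by (R1).
\end{proof}

Let $Z\subset\hM$ consist of the orbits of those points whose stabilizer contains a conjugate of $G$. This set is closed by Lemma \ref{slice}.

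Let $\V$ be the real representation $\chi_1\oplus\chi_2\oplus\chi_3$. The group $G$ acts on it through the sign changes of determinant one. Thus $\V/G$ is the double of an octant, which is homeomorphic to $\R^3$, and $H^3_{\{0\}}(\V/G)=\F_2$.

\begin{proposition}\label{detect}
Suppose that $G$ is rigid. Then there is a class $\hat z\in H^3_Z(\hM)$ with the following property. If $F:\V\to\hR$ is a continuous $G$-map with $\calD_{F(p)}=G_p$ for all $p\in\V$, then $\hat z$ pulls back to the non-zero element of $H^3_{\{0\}}(\V/G)$.
\end{proposition}

\begin{proof}
We construct a class on a finite branched cover of $\hM$, and then transfer it.

\smallskip
\emph{Step 1: the cover.} Let $\calD'$ be the kernel of the action of $\calD$ on $H_2(M;\F_3)$. It contains the identity component of $\calD$. The finite group $\Gamma=\calD/\calD'$ acts on $X=\hR/\calD'$ with quotient $\hM$.

Let $\calD_0\subset\calD$ be the subgroup which preserves $Q_1$ and $Q_2$, and put $\Gamma_0=\calD_0/\calD'$. The normalizer $N_\calD(G)$ permutes $Q_1,Q_2,Q_3$. Their dimensions are distinct, so
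\begin{equation}\label{normalizer}
N_\calD(G)\subset\calD_0 .
\end{equation}
The determinants on $Q_1$ and $Q_2$ define a homomorphism
\[
\theta:\calD_0\to\F_3^\times\times\F_3^\times=\{\pm1\}^2 .
\]
Since $m_1$ and $m_2$ are odd, $\theta$ restricts on $G$ to $(\chi_1,\chi_2)$. We therefore identify its target with $P$.

The group $P$ acts on $Y=\hR/\ker\theta$, and $Y/P=X/\Gamma_0$. The image in $Y$ of a point $y\in\hR$ has stabilizer $\theta(\calD_y\cap\calD_0)$. In particular, $F$ induces a $P$-map $\V\to Y$ which preserves stabilizers.

\smallskip
\emph{Step 2: a class supported on $Y^P$.} Let $P_1\subset P$ be the kernel of $\chi_1$, and let $Y_0\subset Y$ be the open set on which $P$ acts freely. The open sets
\[
O'=\{y: P_y\subset P_1\},\qquad O''=\{y:P_1\not\subset P_y\}
\]
have union $Y\setminus Y^P$ and intersection $Y_0$. Let $c\in H^1(Y_0/P)$ be the class of the double cover determined by $\chi_2$. Apply to $c$ the Mayer--Vietoris coboundary for $O'/P$ and $O''/P$, and then the coboundary of the pair:
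\[
H^1(Y_0/P)\longrightarrow H^2\bigl((Y\setminus Y^P)/P\bigr)\longrightarrow H^3_{Y^P}(Y/P).
\]
Call the result $w$.

We claim that $w$ pulls back to the non-zero element of $H^3_{\{0\}}(\V/G)$. As $\V\to Y$ preserves stabilizers, we can perform the same construction on $\V$. The space $(\V\setminus0)/P$ retracts onto a $2$-sphere with three marked points $p_1,p_2,p_3$, the images of the coordinate axes. On this sphere, $O'/P$ is the complement of $\{p_2,p_3\}$ and $O''/P$ is the complement of $p_1$. A small loop around $p_1$ has monodromy the generator of $P_1$, on which $\chi_2$ is non-trivial. Hence $c$ does not extend over $O'/P$. Since $H^1(O''/P)=0$, the Mayer--Vietoris coboundary of $c$ is non-zero. The second coboundary is an isomorphism, and the claim follows.

\smallskip
\emph{Step 3: cutting down the support.} Let $Z_0\subset Y^P$ be the image of $\calD_0\cdot\hR^G$. It is closed by Lemma \ref{slice}. We show that it is also open in $Y^P$.

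Let $y\in\hR^G$, and let $y'$ be a nearby point whose image lies in $Y^P$. By Lemma \ref{slice} we may assume that $\calD_{y'}\subset\calD_y$. By Lemma \ref{sylow}, the group $S=\calD_y\cap\calD_0$ is finite and has Sylow $2$-subgroup $G$. Since $\theta$ maps $\calD_{y'}\cap\calD_0$ onto $P$, it also maps a Sylow $2$-subgroup $G'$ of this group onto $P$. Some $S$-conjugate of $G'$ lies in $G$. This conjugate still maps onto $P$, so it is all of $G$. Hence $y'\in\calD_0\cdot\hR^G$, as required.

It follows that $H^3_{Z_0}(Y/P)$ is a direct summand of $H^3_{Y^P}(Y/P)$. Let $w_0$ be the component of $w$ in this summand. As $F(0)\in\hR^G$, the classes $w_0$ and $w$ have the same pull-back to $\V/G$.

\smallskip
\emph{Step 4: the transfer.} We have $Z_0\subset\rho^{-1}Z$, so \eqref{transfer} defines a class $\hat z=\tr(w_0)\in H^3_Z(\hM)$. To evaluate it, extend $F$ to a $\Gamma$-map $\Gamma\times_G\V\to X$. The quotient of the source by $\Gamma$ is $\V/G$. Its quotient by $\Gamma_0$ has one component for each double coset $\Gamma_0\gamma G$.

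Suppose that the image of the component of $\gamma$ meets $Z_0$, and lift $\gamma$ to $d\in\calD$. Then for some $p$ the stabilizer $dG_pd^{-1}$ of $dF(p)$ contains $d_0Gd_0^{-1}$ for some $d_0\in\calD_0$. Comparing orders, the two groups are equal. Thus $d_0^{-1}d$ normalizes $G$, and $d\in\calD_0$ by \eqref{normalizer}.

So the pull-back of $w_0$ vanishes on every component except that of the trivial double coset. This double coset is the single coset $\Gamma_0$. Its component is a copy of $\V/G$, on which the transfer is the identity. The proposition now follows from Steps 2 and 3.
\end{proof}

%%%%%%%%%%

\section{The group action: topology and geometry}\label{action}

We use two known results. The first combines the Gromov--Lawson construction \cite{GL} with its extension by Wolfson \cite[Theorem 2.1]{Wo}.

\begin{theorem}\label{surgery}
Let $2\le k\le n$. On $n$-manifolds, the condition $Sc_k>0$ is preserved by surgeries of codimension at least $\max\{n+2-k,3\}$.
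\end{theorem}

The construction changes the metric only in an arbitrarily small neighbourhood of the surgery sphere. When applied at a point, it replaces a small ball by an end which is a round cylinder of any sufficiently small radius. It is then invariant under the isometries fixing that point, which act linearly on the cross-section of the cylinder. In particular, surgeries on $0$-spheres and circles preserve $Sc_3>0$.

\begin{theorem}[{\cite[Theorem 3]{KW}}]\label{generators}
Given $n$ and $D$, there is a constant $C(n,D)$ such that the fundamental group of a closed $n$-manifold with $\Ric>-(n-1)$ and diameter at most $D$ can be generated by $C(n,D)$ elements.
\end{theorem}

Fix $n\ge6$. Choose powers of two $\kappa>C(n,1)$ and $\lambda\ge5^{n+1}$, and put $L=\kappa\lambda$. Let $\Delta\subset O(L)$ be the group of diagonal matrices, and let $t$ permute the coordinates cyclically. Our group is
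\[
G=\Delta\rtimes\langle t\rangle=\Z_2\wr\Z_L .
\]
The \emph{weight} of an element of $\Delta$ is its number of entries $-1$. It is invariant under conjugation in $G$. If $x\in\Delta$ has weight one, then $x$ and $t$ generate $G$. We label the characters so that
\[
\chi_1(x)=-1,\quad\chi_1(t)=1,\qquad\chi_2(x)=1,\quad\chi_2(t)=-1 .
\]

Let $B$ be the group of diagonal matrices in $SO(n+1)$. Embed $B$ in $\Delta$ by repeating the $i$-th entry $5^i$ times, for $0\le i\le n$, and setting the remaining entries equal to $1$. The weights of the elements of $B$ are even, pairwise distinct, and less than $\lambda$. Hence distinct elements of $B$ are not conjugate in $G$. Moreover, no non-trivial element of $B$ is conjugate into $\langle x\rangle$ or $\langle t\rangle$.

In order to obtain a spin manifold we fix a class $\omega\in H^2(G;\F_2)$. Start with the Stiefel--Whitney class $w_2$ of the representation $\R^L$. If this restricts to zero on $\langle t\rangle$, add the pull-back of the generator of $H^2(G/\Delta;\F_2)$. Since $5^i\equiv1$ mod $4$, we have
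\[
\omega|_B=w_2(\R^{n+1}),\qquad\omega|_{\langle x\rangle}=0,\qquad\omega|_{\langle t\rangle}\neq0 .
\]

A \emph{block} is a $G$-manifold $G\times_JD(U)$. Here $J\subset G$ is a subgroup, and $D(U)$ is the unit disc in a faithful oriented $(n+1)$-dimensional representation $U$ of $J$ with $w_2(U)=\omega|_J$. Write $\sigma$ for the sign representation of a cyclic group, and $R$ for the representation of $\langle t\rangle$ by rotation through $2\pi/L$. Let $W_0$ be the disjoint union of the following blocks.
\begin{enumerate}
\item One block with $J=B$ and $U=\R^{n+1}$.
\item One block with $J=\langle x\rangle$ and $U=\R\oplus V_x$, where $V_x=4\sigma\oplus\R^{n-4}$.
\item One block with $J=\langle t\rangle$ and $U=\R\oplus V_t$, where $V_t=R\oplus2\sigma\oplus\R^{n-4}$. Here $w_2(R)\ne0$, and $w_2(2\sigma)=0$ because $4$ divides $L$.
\item For each $a\in B\setminus\{1\}$, a positive number of blocks with $J=\langle a\rangle$ and $U=e\sigma\oplus\R^{n+1-e}$. We take $e=4$ if $\omega|_J=0$, and $e=6$ otherwise.
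\item One block with $J$ trivial.
\end{enumerate}
Adding a block of type 4 for $a$ creates fixed points of $a$, but of no other non-trivial element of $B$. We can therefore choose the numbers of these blocks so that the following holds for the action on $\partial W_0$:
\begin{equation}\label{marking}
\parbox{0.82\textwidth}{the fixed sets of the non-trivial elements of $B$ have pairwise distinct numbers of components, and each has a component of codimension at least $4$.}
\end{equation}

\begin{proposition}\label{M0}
Surgeries along free orbits of $0$-spheres and circles turn $\partial W_0$ into a $G$-manifold $M_0$ which is diffeomorphic to a connected sum of copies of $S^2\times S^{n-2}$. It carries a $G$-invariant metric with $Sc_3>0$.
\end{proposition}

\begin{proof}
Orient $W_0$ invariantly. Attach free orbits of $1$-handles, respecting orientations, which join the block of type 5 to each other block and to its own translates by $x$ and $t$. The result $W_1$ is connected.

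Let $\widetilde G$ be the central extension of $G$ by $\Z_2$ with class $\omega$. The condition $w_2(U)=\omega|_J$ says that $\widetilde G$ acts on the spin structure of each block, with the central $\Z_2$ acting by deck transformations. Extend the spin structure over one handle in each orbit, and transport it by $\widetilde G$. This gives a spin structure on $W_1$ whose isomorphism class is preserved by $G$.

The group $G$ preserves orientation, so the non-free part of $\partial W_1$ has codimension at least two. We can thus represent generators of $\pi_1(W_1)$ by circles in the free part of $\partial W_1$. By general position we may assume that their images in the quotient are disjoint embedded circles. Frame each circle so that the spin structure extends over a $2$-handle attached along it, and attach $2$-handles along all translates of these framed circles. We obtain a simply connected spin $G$-manifold $W$. Set $M_0=\partial W$.

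The manifold $W$ has dimension $n+1\ge7$ and has handles of index at most two. So $M_0$ is simply connected, and the reduced homology of $W$ is free and concentrated in degree two. Forget the action. By Smale's theorem on minimal handle decompositions \cite{Sm}, $W$ is obtained from a disc by attaching $2$-handles. Their attaching circles form a trivial link in $S^n$, and the framings are trivial since $W$ is spin. This identifies $M_0$.

Finally, give each sphere in $\partial W_0$ the unit round metric. Apply Theorem \ref{surgery} in the quotient of the free part, and lift the result.
\end{proof}

\begin{lemma}\label{maximal}
Let $M$ be a simply connected $G$-manifold obtained from $M_0$ by equivariant connected sums with manifolds $G\times_JN$, where $J$ is $\langle x\rangle$ or $\langle t\rangle$. Then $G\subset\Diff(M)$ satisfies \emph{(R1)}, and $M$ has no $G$-invariant metric with $\Ric\ge0$.
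\end{lemma}

\begin{proof}
The surgeries and connected sums do not affect the fixed sets of non-trivial elements of $B$, so \eqref{marking} holds for $M$. They also create no new non-cyclic isotropy groups. The points with isotropy group isomorphic to $\Z_2^{n-1}$ are therefore the translates of the standard basis vectors $e_0,\dots,e_n$ in the block of type 1. (Note that $-e_i\in B\,e_i$.) Let $A_i\subset B$ be the stabilizer of $e_i$. These subgroups are distinct.

Suppose that a finite $2$-group $G'\subset\Diff(M)$ properly contains $G$. A proper subgroup of a finite $2$-group is properly contained in its normalizer, so some $s\in G'\setminus G$ normalizes $G$. After multiplying $s$ by an element of $G$, we have $se_0=e_i$ for some $i$. Then $sA_0s^{-1}=A_i\subset B$. For $a\in A_0$, the fixed sets of $a$ and $sas^{-1}$ are diffeomorphic, so $sas^{-1}=a$ by \eqref{marking}. Hence $i=0$, and $s$ fixes $e_0$ and commutes with $A_0$.

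The stabilizer of $e_0$ in the finite group $G'$ acts faithfully on $T_{e_0}M$. This space is a sum of $n$ distinct one-dimensional representations of $A_0$, and $A_0$ acts by all the sign changes of determinant one. So $s$ also acts by a sign change. As $s\notin A_0$, the group $\langle s,A_0\rangle$ consists of all sign changes. Let $r_1,r_2\in G'$ act as the first two coordinate reflections, and put $a=r_1r_2\in A_0$.

Let $\Sigma_i$ be the component of the fixed set of $r_i$ through $e_0$. It is a closed hypersurface. Since $M$ is simply connected, $\Sigma_1$ separates $M$ into two sides, and $r_1$ exchanges them. The involution $r_2$ commutes with $r_1$ and fixes $e_0$, so it preserves $\Sigma_1$. Its derivative at $e_0$ shows that it preserves each side. Thus $a$ exchanges the sides of $\Sigma_1$, and all its fixed points lie in $\Sigma_1$. By symmetry they also lie in $\Sigma_2$. At each of them the derivative of $a$ is then a product of two reflections. So every component of the fixed set of $a$ has codimension at most two, which contradicts \eqref{marking}. This proves (R1).

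For the second statement, divide the $L$ coordinates into $\kappa$ runs of length $\lambda$. Let $\Delta'\cong\Z_2^\kappa$ consist of the elements of $\Delta$ which are constant on each run. Its non-trivial elements have weight at least $\lambda$. An element of $\Delta$ with a fixed point is conjugate into $B$ or $\langle x\rangle$, and so has weight less than $\lambda$. Hence $\Delta'$ acts freely on $M$.

A $G$-invariant metric with $\Ric\ge0$ would descend to $M/\Delta'$, and we could scale it to have diameter one. The fundamental group of $M/\Delta'$ is $\Z_2^\kappa$, which needs $\kappa>C(n,1)$ generators. This contradicts Theorem \ref{generators}.
\end{proof}

%%%%%%%%%%

\section{A sphere of metrics}\label{sphere}

We now construct an equivariant bundle over a $3$-torus $K$ with $K/G\cong S^3$. We first describe the piece to be inserted, and then insert it into the trivial bundle with fibre $M_0$. The group will have eight fixed points in $K$. We arrange that its action on the fibre over one of them is rigid, and differs from the other seven actions. The Main Theorem will then follow from Proposition \ref{detect}.

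\subsection{Inserting a bundle along an orbit}

Let $(J,V)$ be $(\langle x\rangle,V_x)$ or $(\langle t\rangle,V_t)$. Since $n\ge6$, there is an invariant orthogonal splitting
\[
V=\Pi\oplus\Lambda\oplus V',
\]
in which $\Pi=\R\oplus\sigma$ and $\Lambda$ is a trivial line. Let $C$ be the circle of lines in the plane $\Pi$. For $\ell\in C$, with orthogonal line $\ell^\perp\subset\Pi$, define a product of unit spheres
\[
N_\ell=S(\R\oplus\Lambda\oplus\ell)\times S(\R\oplus V'\oplus\ell^\perp)\cong S^2\times S^{n-2}.
\]
These manifolds form a $J$-equivariant bundle over $C$, with a fibrewise product metric of positive Ricci curvature. The unit vectors in the two summands $\R$ give each $N_\ell$ a base point, at which the tangent space is canonically $V$.

The generator of $J$ acts on $C$ as a reflection. Its fixed points are the trivial line $\ell_+$ and the line $\ell_-=\sigma$. The group $J$ acts trivially on $H_2(N_{\ell_+})$, and by $\sigma$ on $H_2(N_{\ell_-})$.

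Apply the construction of Theorem \ref{surgery} at the base point of $S^2\times S^{n-2}$. It is invariant under $O(2)\times O(n-2)$, so it transports unambiguously to each $N_\ell$. We obtain a $J$-equivariant bundle $\mathcal N\to C$ whose fibres are punctured copies of $S^2\times S^{n-2}$ with $Sc_3>0$. Its boundary is $C\times S(V)$, and near the boundary each fibre is the same round cylinder.

Let $\chi$ be one of $\chi_1,\chi_2,\chi_3$ with $\chi|_J=\sigma$. The reflection action of $J$ on $C$ extends to $G$ through $\chi$. Denote this $G$-space by $C_\chi$. Then
\begin{equation}\label{piece}
G\times_J\mathcal N\longrightarrow C_\chi
\end{equation}
is a $G$-equivariant bundle with trivial boundary $C_\chi\times(G\times_JS(V))$.

The blocks of types 2 and 3 provide infinitely many orbits in $M_0$ with isotropy group $J$ and tangent representation $V$. Choose such an orbit, and use Theorem \ref{surgery} to replace balls around its points by round cylindrical ends of the same radius as in $\mathcal N$. We can then glue \eqref{piece} into $C_\chi\times M_0$. This is the fibrewise connected sum used in \cite{BW}, performed at all points of the orbit at once. The result is a $G$-equivariant bundle with an invariant fibrewise metric of $Sc_3>0$.

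Over $\ell_+$, the insertion adds the module $\mathrm{Ind}_J^G(1)$ to $H_2(\,\cdot\,;\F_3)$. Over $\ell_-$ it adds $\mathrm{Ind}_J^G(\sigma)$. We can also insert the constant family with fibre the punctured $N_{\ell_+}$. We call this a \emph{constant insertion}; it adds $\mathrm{Ind}_J^G(1)$.

\subsection{Showing that one fibre carries a rigid action}

Let
\[
K=C_{\chi_1}\times C_{\chi_2}\times C_{\chi_3}.
\]
The quotient of $K$ by all three reflections is a cube, and $G$ acts through the products of an even number of them. So $K/G$ is the double of a cube, that is, $K/G\cong S^3$. The fixed points of $G$ are the eight points $(\ell_\pm,\ell_\pm,\ell_\pm)$. Put $p_0=(\ell_+,\ell_+,\ell_+)$.

Starting from $K\times M_0$, make three insertions along distinct orbits, the $i$-th being pulled back from $C_{\chi_i}$. We use $J=\langle x\rangle$ for $\chi_1$ and $\chi_3$, and $J=\langle t\rangle$ for $\chi_2$. Then make some constant insertions along further orbits. Denote the resulting bundle by $E\to K$, and let $M=E_{p_0}$. By Proposition \ref{M0}, $M\cong\#^b(S^2\times S^{n-2})$ for some $b$. Each $G_p$ acts effectively on $E_p$, since it does so on the part which comes from $M_0$.

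\begin{proposition}\label{corner}
The constant insertions can be chosen so that $G\subset\Diff(M)$ is rigid, and this can be done for an infinite arithmetic progression of values of $b$. If $p\neq p_0$ is a fixed point in $K$, then no diffeomorphism $E_p\to M$ conjugates the group $G\subset\Diff(E_p)$ to the group $G\subset\Diff(M)$.
\end{proposition}

\begin{proof}
Condition (R1) holds by Lemma \ref{maximal}. By Frobenius reciprocity, a character occurs in $\mathrm{Ind}_J^G(1)$ once if it is trivial on $J$, and otherwise not at all. So a constant insertion with $J=\langle t\rangle$ raises $m_1$ by one and leaves $m_2,m_3$ unchanged. One with $J=\langle x\rangle$ raises $m_2$ by one and leaves $m_1,m_3$ unchanged. We can thus arrange that $m_3<m_1<m_2$ with $m_1,m_2$ odd, which gives (R2). Two further constant insertions with $J=\langle x\rangle$ preserve these conditions and raise $b$ by $|G|$. This gives the arithmetic progression.

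For the last statement, consider the dimension of the subspace of $H_2(E_p;\F_3)$ fixed by $G$. It depends only on the conjugacy class of the subgroup $G$. The fixed subspace of $\mathrm{Ind}_J^G(1)$ is a line, while that of $\mathrm{Ind}_J^G(\sigma)$ is zero. The dimension therefore drops by one for each coordinate of $p$ which equals $\ell_-$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
Take $E\to K$ and $M$ as in Proposition \ref{corner}. The fibrewise metric defines a map
\[
f:S^3=K/G\longrightarrow\calM^{Sc_3>0}(M).
\]
Let $\hat z\in H^3_Z(\hM)$ be the class of Proposition \ref{detect}. Let $z\in H^3(\calM(M))$ be obtained by forgetting its support and pulling back along $j$.

By Lemma \ref{maximal}, no metric with $\Ric\ge0$ is invariant under $G$, or under any conjugate of $G$. Hence $j$ maps $\calM^{\Ric\ge0}(M)$ into $\hM\setminus Z$, and $z$ restricts to zero on $\calM^{\Ric\ge0}(M)$.

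Now let $\hat f\simeq j\circ f$ be the map of Lemma \ref{separate}, so that the stabilizer of the point representing $\hat f[p]$ is $G_p$. If $p$ is not fixed, then $G_p$ is too small to contain a conjugate of $G$. If $p\ne p_0$ is fixed, then $G_p$ is not conjugate to $G\subset\Diff(M)$, by Proposition \ref{corner}. Therefore
\[
\hat f^{-1}(Z)=\{[p_0]\}.
\]

The point $p_0$ has an invariant neighbourhood which is equivariantly diffeomorphic to $\V$. Over it, parallel transport along rays with respect to an invariant connection identifies $E$ equivariantly with $\V\times M$. On $\V/G$, the map $\hat f$ is thus induced by a $G$-map $F:\V\to\hR$ with $\calD_{F(p)}=G_p$. By Proposition \ref{detect} and excision, $\hat f^*\hat z$ is the non-zero element of $H^3_{\{[p_0]\}}(S^3)$. This group maps isomorphically onto $H^3(S^3)$, and so $f^*z\neq0$.
\end{proof}

%%%%%%%%%%

\begin{thebibliography}{99}

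\bibitem{BEW} B. Botvinnik, J. Ebert, D. J. Wraith, \emph{On the topology of the space of Ricci-positive metrics}, Proc. Amer. Math. Soc. 148 (2020).

\bibitem{BHSW} B. Botvinnik, B. Hanke, T. Schick, M. Walsh, \emph{Homotopy groups of the moduli space of metrics of positive scalar curvature}, Geom. Topol. 14 (2010), 2047--2076.

\bibitem{BWW} B. Botvinnik, M. Walsh, D. J. Wraith, \emph{Homotopy groups of the observer moduli space of Ricci positive metrics}, Geom. Topol. 23 (2019).

\bibitem{BW} B. Botvinnik, D. J. Wraith, \emph{On the topology of the moduli space of positive scalar curvature concordances}, arXiv preprint (2024).

\bibitem{Bo} J.-P. Bourguignon, \emph{Une stratification de l'espace des structures riemanniennes}, Compositio Math. 30 (1975), 1--41.

\bibitem{Br} G. E. Bredon, \emph{Sheaf Theory}, 2nd edition, Graduate Texts in Mathematics 170, Springer (1997).

\bibitem{Eb} D. G. Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. 15, Amer. Math. Soc. (1970), 11--40.

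\bibitem{GL} M. Gromov, H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{KW} V. Kapovitch, B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature bounded below}, arXiv:1105.5955.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{A theorem on Lie groups}, Bull. Amer. Math. Soc. 48 (1942), 448--452.

\bibitem{RW} P. Reiser, D. J. Wraith, \emph{A generalization of the Perelman gluing theorem and applications}, arXiv:2308.06996.

\bibitem{SY} J.-P. Sha, D. Yang, \emph{Positive Ricci curvature on the connected sums of $S^n\times S^m$}, J. Differential Geom. 33 (1991), 127--137.

\bibitem{Sm} S. Smale, \emph{On the structure of manifolds}, Amer. J. Math. 84 (1962), 387--399.

\bibitem{TW} W. Tuschmann, M. Wiemeler, \emph{On the topology of moduli spaces of non-negatively curved Riemannian metrics}, Math. Ann. 384 (2022).

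\bibitem{Wo} J. Wolfson, \emph{Manifolds with $k$-positive Ricci curvature}, in Variational Problems in Differential Geometry, London Math. Soc. Lecture Note Ser. 394, Cambridge University Press (2012).

\bibitem{Wr} D. J. Wraith, \emph{On the moduli space of positive Ricci curvature metrics on homotopy spheres}, Geom. Topol. 15 (2011).

\end{thebibliography}

\end{document}
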